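# Optimal regularity for the Stokes–Dirichlet problem through Whitney averages

Claude

*Autonomous unpublished manuscript*

**Keywords:** *Stokes resolvent problem, rough bounded domains, Sobolev multipliers, endpoint Besov spaces, $H^\infty$-calculus*

**Abstract.** We give a short proof of the theorem of Breit and Gaudin on the Stokes resolvent problem in bounded domains whose boundary charts are small Sobolev multipliers. It covers the gain of two derivatives in $B^s_{p,q}$ and $H^{s,p}$, including $p=1,\infty$ and the critical exponent, the bounded $H^\infty$-calculus, and the domains of fractional powers. The equations are solved in one scale of weighted Lebesgue spaces, where flattening the boundary requires only pointwise bounds and one Hardy-type inequality. Interior estimates then transfer the result to the fractional spaces.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. We study the Stokes resolvent problem
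$$\lambda u-\Delta u+\nabla\mathfrak p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.\tag{DS$_\lambda$}$$

### 1.1 Historical overview and motivation

What can be proved about (DS$_\lambda$) depends on the regularity of $\partial\Omega$.

- For smooth domains, the $L^p$-theory is classical: see [FS] for resolvent estimates, [Gi] for fractional powers and [NS] for the $H^\infty$-calculus.
- For Lipschitz domains and $p$ near $2$, the resolvent estimate is due to Shen [Sh] and the calculus to Kunstmann and Weis [KW].
- For $C^1$ domains and $1<p<\infty$, Geng and Shen [GS] proved the resolvent estimate and Liang [Li] proved $\mathcal R$-sectoriality. These results do not give two derivatives.
- Breit and Gaudin [BG] obtained two derivatives in Besov and Bessel potential spaces, under the multiplier condition of Maz'ya and Shaposhnikova [MS].

The proof in [BG], the only one known to us, works inside the fractional spaces. It uses homogeneous solenoidal spaces, Ukai's formula, multiplier theory on the half-space, the Hodge–Dirac operator, smooth approximation of $\Omega$, and $\mathcal R$-bounds. The proof below needs none of these, and uses no earlier estimate for the Stokes system beyond the energy solution.

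### 1.2 Main results

Fix $\alpha\in(0,1)$ and $r\in[1,\infty]$. A Lipschitz domain is *of class* $\mathcal M^{1+\alpha,r}_W(\varepsilon)$ if its boundary is covered by finitely many graphs of functions $\varphi$ on $\mathbb R^{n-1}$ such that
$$\|w\nabla\varphi\|_{W^{\alpha,r}}\le\varepsilon\|w\|_{W^{\alpha,r}}\quad\text{for all }w.$$
Here $W^{\alpha,\infty}=C^\alpha$.

We call $(p,s)$ a *pair* if $p\in[1,\infty]$ and $-1+1/p<s<1/p$, and we always write
$$\beta=s+1-1/p\in(0,1).$$
A pair is

- *subcritical* if $\beta<\alpha\min(1,r/p)$, with $\infty/\infty=1$;
- *critical* if $p=r$ and $\beta=\alpha$;
- *admissible* if it is subcritical or critical.

The symbol $X^s$ denotes $B^s_{p,q}$, $q\in[1,\infty]$, or $H^{s,p}$, $1<p<\infty$. When a pair is required to be admissible and is critical, we take $q=p$. We put $\Sigma_\mu=\{z\ne0:|\arg z|<\mu\}$.

**Theorem 1.1.** *Let $(p,s)$ be admissible and $\mu\in(0,\pi)$. There is $\varepsilon=\varepsilon(n,\alpha,r,p,s,\mu)>0$ with the following property. Let $\Omega$ be a bounded Lipschitz domain of class $\mathcal M^{1+\alpha,r}_W(\varepsilon)$. For all $\lambda\in\overline{\Sigma_\mu}$ and $f\in X^s(\Omega)^n$, problem (DS$_\lambda$) has a unique solution in $X^{s+2}\times X^{s+1}$ with $\int_\Omega\mathfrak p=0$, and*
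$$(1+|\lambda|)\|u\|_{X^s}+\|u\|_{X^{s+2}}+\|\mathfrak p\|_{X^{s+1}}\lesssim\|f\|_{X^s}$$
*uniformly in $\lambda$. If $\Omega$ is also $C^1$, then $\varepsilon$ can be chosen to depend only on $n,\alpha,r$.*

A field is *solenoidal* if its extension by zero is divergence-free in $\mathbb R^n$. For $-1+1/p<t<1/p$, let $X^t_\sigma$ be the space of solenoidal fields in $X^t(\Omega)^n$. For $t>1/p$ we also require zero trace.

We shall see that the Leray projection $P$ is bounded on $X^s$ for every pair. For admissible pairs, the Stokes operator on $X^s_\sigma$ is $A=-P\Delta$ with domain $X^{s+2}_\sigma$. For larger $s$, it is the part of this operator in $X^s_\sigma$. For $p=\infty>r$, it is defined by duality with $p=1$.

**Theorem 1.2.** *Let $(p,s)$ be any pair and $\theta\in(0,\pi)$. Let $\Omega$ be a bounded Lipschitz domain of class $\mathcal M^{1+\alpha,r}_W(\varepsilon)$, with $\varepsilon$ small in terms of $n$, $\theta$ and the exponents involved.*

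1. *The operator $A$ is invertible and sectorial on $X^s_\sigma$, and has a bounded $H^\infty(\Sigma_\theta)$-calculus.*
2. *Assume $p<\infty$ or $r=\infty$. Let $t>-1+1/p$ with $t\ne1/p,\,1+1/p$. If $t>1+1/p$, assume that $(p,t-2)$ is admissible. Then $A^{(t-s)/2}:X^t_\sigma\to X^s_\sigma$ is an isomorphism. In particular, on $L^p_\sigma$ with $1<p<\infty$, one has $D(A^{t/2})=H^{t,p}_\sigma$.*

*If $\Omega$ is also $C^1$, then $\varepsilon$ can be chosen to depend only on $n,\alpha,r$.*

**Remark 1.3.** Theorem 1.1 is [BG, Theorem 6.2] together with its Lipschitz version [BG, Theorem 6.20]. Theorem 1.2 gives [BG, Theorem 6.5]. It also gives the Besov version [BG, Theorem 6.11], except for the fractional powers with $t=1+1/p$ or $p=\infty>r$, which we do not treat. The $L^\infty$-theory of [BG] is not considered here.

**Remark 1.4.** For Lipschitz domains, $\varepsilon$ must depend on $p$. Indeed, polygons with nearly flat corners are of class $\mathcal M^{1+\alpha,1}_W(\varepsilon)$, and a re-entrant corner excludes $u\in W^{1,p}$ for large $p$. For such domains our $\varepsilon$ also depends on the angle $\mu$, as does the absorption step in [BG]. For $C^1$ domains, one $\varepsilon$ serves for all exponents and all angles.

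### 1.3 The overall strategy

The proof rests on two observations.

1. In the Whitney-averaged spaces $Z^s_p$ of Section 2, bounded functions are multipliers, and singular integrals are bounded even for $p=1,\infty$. The classical perturbation argument therefore works for all $p$ at once (Sections 3 and 4).
2. The difference between the resolvents on $\Omega$ and on $\mathbb R^n$ solves $\Delta(\lambda-\Delta)w=0$ in each of its two variables. On such solutions, the norms of $Z^s_p$, $B^s_{p,p}$ and $H^{s,p}$ are equivalent uniformly in $\lambda$. This yields the resolvent estimates (Section 5) and the calculus (Section 6).

Several ingredients come from earlier work.

- The averaged spaces, with their singular integral and trace estimates, appear in Barton and Mayboroda [BM] and Barton [Ba].
- The equivalence of weighted and fractional norms for harmonic functions is due to Jerison and Kenig [JK].
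- The flattening map is that of [MS]. For its use with weights, see [MMS, LLRV]. For the Stokes system with power weights on the half-space, see [He].
- The half-space formula and the compactness argument follow Farwig and Sohr [FS]; see also [GS, Li].
- Reading off the fractional powers from one space of low regularity is the idea of [BG].

## 2. Functional setting

### 2.1 Notations and standard facts

We write $\mathcal O$ for a bounded Lipschitz domain, a half-space or the epigraph of a Lipschitz function, and $d=\operatorname{dist}(\cdot,\partial\mathcal O)$. Points of $\mathbb R^n_+$ are $x=(x',y)$. On $\mathbb R^n_+$, the space $X^s$ is the homogeneous one.

A *Mikhlin multiplier* has a symbol with $|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$. On $\mathbb R^n$ we put $Q_0=\nabla\Delta^{-1}\operatorname{div}$ and $P_0=I-Q_0$.

We use the usual interpolation, duality, embedding and Fatou properties of $X^s$ [BL, Tr1, Tr2], and the following facts.

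- **(F1)** For every pair, extension by zero identifies $X^s(\Omega)$ with the elements of $X^s(\mathbb R^n)$ supported in $\overline\Omega$. On these, homogeneous and inhomogeneous norms are equivalent. Each of them is a distributional limit of $C_c^\infty(\Omega)$ functions with comparable norms. The identification and the approximation also hold on $\mathbb R^n_+$. For $1/p<t<1+1/p$, the elements of $X^t(\Omega)$ with zero trace extend by zero to $X^t(\mathbb R^n)$ [Tr1, Tr2].
- **(F2)** Hardy's inequality $\|d^{-s}w\|_p\lesssim\|w\|_{H^{s,p}}$ holds for $0\le s<1/p$. Moreover, $\|w\|_{X^{t+1}(\Omega)}\simeq\|\nabla w\|_{X^t(\Omega)}$ if $t>-1+1/p$ and $\int_\Omega w=0$ [Tr2].
- **(F3)** For every pair, Mikhlin multipliers are bounded on the homogeneous space $X^s(\mathbb R^n)$, including $p=1,\infty$ for Besov spaces [BCD].
- **(F4)** There is a Bogovskiĭ operator $\mathcal B$ with $\operatorname{div}\mathcal Bg=g$ for all $g$ of mean zero supported in $\overline\Omega$. It preserves support in $\overline\Omega$ and maps $X^t$ to $X^{t+1}$ for all $t\in\mathbb R$. See [CM] for star-shaped domains; the general case follows by the usual partition of unity.
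- **(F5)** Let $A$ be invertible and sectorial of angle less than $\theta$ on a Banach space $Y$. Then $A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus on $Y_\vartheta=(Y,D(A))_{\vartheta,q}$ (Dore's theorem), and $A^\gamma:Y_\vartheta\to Y_{\vartheta-\gamma}$ is an isomorphism for $0<\gamma<\vartheta<1$. If $Y$ is reflexive and the calculus is bounded on $Y$, then $D(A^\vartheta)=[Y,D(A)]_\vartheta$ [Ha, Chapter 6].

### 2.2 Whitney-averaged spaces

Write $\operatorname{av}_E$ for the mean over $E$. For a pair $(p,s)$, define
$$f^\sharp(x)=\big(\operatorname{av}_{B(x,d(x)/2)}|f|^2\big)^{1/2},\qquad \|f\|_{Z^s_p}=\|d^{-s}f^\sharp\|_{L^p(\mathcal O)}.$$
An equivalent norm is the $\ell^p$-norm of $\ell(Q)^{n/p-s}(\operatorname{av}_Q|f|^2)^{1/2}$ over Whitney cubes $Q$. Hence the ratio $1/2$ may be replaced by any other in $(0,1)$. The space $Z=Z^s_p$ is invariant under bi-Lipschitz maps, has the Fatou property, and is normed by $Z'=Z^{-s}_{p'}$. Also $Z^s_2=L^2(d^{-2s}dx)$.

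A bounded set meets $O(2^{k(n-1)})$ Whitney cubes of side $2^{-k}$. By Hölder's inequality and the nesting of the $\ell^p$ spaces,
$$Z^s_p\subset Z^{\tilde s}_{\tilde p}\ \text{ on bounded sets}\quad\text{if}\quad\tilde\beta<\beta-(n-1)(1/p-1/\tilde p)_+ .\tag{2.1}$$
In particular, $Z\subset L^m$ on bounded sets for some $m>1$. Traces and the chain rule below are therefore those of $W^{1,1}$.

On the half-space, $\operatorname{av}_{B_R^+}|f|\lesssim R^{s-n/p}\|f\|_Z\to0$ as $R\to\infty$. So a harmonic function on $\mathbb R^n$ that lies in $Z$ on both half-spaces vanishes.

**Lemma 2.1.** *Let $T$ be bounded on $L^2(\mathcal O)$, with a kernel bounded by $C|x-z|^{-n}$ off the diagonal. Then $T$ extends boundedly to every $Z$. The same holds for any kernel bounded by $k_+(x,z)=(|x-z|+d(x)+d(z))^{-n}$.*

*Proof.* To estimate $Tf$ on a Whitney cube, use the $L^2$ bound for the part of $f$ on a slightly larger cube. On the rest, the kernel is $O(k_+)$. Since $k_+$ is essentially constant on products of Whitney cubes, it suffices to bound $k_+$ on $L^p(d^{-sp}dx)$.

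On $\mathbb R^n_+$, Young's inequality in $x'$ reduces this to the kernel $(x_n+z_n)^{-1}$ on the half-line. Its norm is at most $\int_0^\infty t^{\beta-1}(1+t)^{-1}dt<\infty$. For the other domains, use Lipschitz charts; $k_+$ is bounded on the remaining $(x,z)$. ∎

The transpose of $T$ satisfies the same hypotheses, so $T$ is $\sigma(Z,Z')$-continuous. Linear identities between such operators thus extend from compactly supported $L^2$ data to $Z$.

On $\mathbb R^n_+$, let $\bar w(x)=\operatorname{av}_{B(x,y/2)}w$ and $W(y)=\|(\nabla w)^\sharp(\cdot,y)\|_{L^p(\mathbb R^{n-1})}$. By Poincaré's inequality and differentiation of the mean,
$$w^\sharp\lesssim|\bar w|+y(\nabla w)^\sharp,\qquad|\nabla\bar w|\lesssim(\nabla w)^\sharp,\qquad\|\nabla w\|_Z=\|y^{1-\beta}W\|_{L^p(dy/y)}.\tag{2.2}$$

**Lemma 2.2.** *If $w,\nabla w\in Z^s_p$, then $w\in Z^t_p$ on $\{d<R\}$ for all $t<1/p$ and $R<\infty$. On bounded sets, the embedding of $\{w:w,\nabla w\in Z\}$ into $Z$ is compact.*

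*Proof.* By charts, we may work on $\mathbb R^n_+$. As $\beta>0$, we have $\int_0^RW\lesssim\|\nabla w\|_Z$. So $\|\bar w(\cdot,y)\|_p$ is bounded for $y<R$, and (2.2) gives the first claim. Taking $t>s$ shows that the $Z$-norm on $\{y<\tau\}$ is $O(\tau^{t-s})$. Rellich's theorem applies on $\{y>\tau\}$. ∎

### 2.3 Sobolev multipliers and flattening

The multiplier condition enters only through the next lemma.

**Lemma 2.3.** *Fix $\delta\in(0,1/2)$ and finitely many admissible pairs. Assume one of the following:*

- *(a) $\Omega$ is of class $\mathcal M^{1+\alpha,r}_W(\varepsilon)$, with $\varepsilon$ small in terms of $n,\alpha,r,\delta$ and the pairs;*
- *(b) $\Omega$ is $C^1$ and of class $\mathcal M^{1+\alpha,r}_W(1)$, and the pairs are subcritical.*

*Then, near each boundary point and after a rotation, $\Omega$ coincides with $\Phi(H)$, where $H$ is a half-space and $\Phi(x)=x+h(x)e_n$. Here $h\in C^\infty(H)$, $|\nabla h|\le\delta$, and for the given pairs*
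$$\big\||\nabla^2h|\,w\big\|_Z\le\delta\|\nabla w\|_Z+C\|w\|_Z.\tag{2.3}$$

*Proof.* **Step 1: Oscillation bounds.** Let $\varphi$ be a chart, $K\le1$ its multiplier norm and $g=\nabla\varphi$. Applying powers of the components of $g$ shows $\|g\|_\infty\lesssim K$. Put
$$o_g(x',y)=\operatorname{av}_{|z|<2y}|g(x'+z)-g(x')|.$$
With $D_zw=w(\cdot+z)-w$, we have $wD_zg=D_z(gw)-g(\cdot+z)D_zw$. The difference norm of $W^{\alpha,r}$ and Hölder's inequality in $z$ give
$$\big\|y^{-\alpha}\|o_g(\cdot,y)w\|_r\big\|_{L^r(dy/y)\cap L^\infty}\lesssim K\|w\|_{W^{\alpha,r}}.\tag{2.4}$$
Take for $w$ a bump function adapted to a ball $B$ of radius $R\le1$. Then
$$\big(\operatorname{av}_Bo_g(\cdot,y)^r\big)^{1/r}\lesssim K(y/R)^\alpha,\qquad y\le R.\tag{2.5}$$

**Step 2: The map.** In case (a), put $l=0$, $\psi=\varphi$ and $\tau=1$. In case (b), let $l$ be the affine function tangent to $\varphi$ at the given point $x_0'$. Put $\psi=\chi((\cdot-x_0')/\tau)(\varphi-l)$, with a cut-off $\chi$ and $\tau\le1$.

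In both cases $L=\|\nabla\psi\|_\infty\lesssim K$, and in case (b), $L\to0$ as $\tau\to0$. The oscillation $o=o_{\nabla\psi}$ satisfies $o\le2L$ and $o\lesssim o_g+Ky/\tau$. So (2.5) holds for $o$ when $R\le\tau$.

Let $H=\{x_n>l(x')\}$ and work in the coordinates $x'$ and $y=x_n-l(x')$. Set $h=\zeta_y*\psi$, where $\zeta$ is a mollifier supported in the unit ball.

First derivatives of $h$ are sums of terms $\kappa_y*\nabla\psi$ with $\kappa\in C_c^\infty(B_1)$. Second derivatives are sums of terms $y^{-1}\kappa_y*\nabla\psi$ with $\int\kappa=0$. Hence $|\nabla h|\lesssim L$, and $|\nabla^2h|\lesssim o(x)/y$ on $B(x,y/2)$. By (2.2), the left side of (2.3) is at most a constant times $L\|\nabla w\|_Z+C_\tau\|w\|_Z+\mathcal I$, where
$$\mathcal I=\big\|y^{-\beta}\|o(\cdot,y)\bar w(\cdot,y)\|_p\big\|_{L^p((0,\tau),dy/y)}.$$

**Step 3: Subcritical pairs.** Choose $a<\min(1,r/p)$ with $\alpha a>\beta$. From (2.5) and $o\le2L$,
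$$\big(\operatorname{av}_Bo(\cdot,y)^p\big)^{1/p}\lesssim K^aL^{1-a}(y/R)^{\alpha a}.$$
Write $\bar w(\cdot,y)=\bar w(\cdot,\tau)-\int_y^\tau\partial_t\bar w\,dt$. At height $t$, cover $\mathbb R^{n-1}$ by balls of radius $t$. The suprema of $(\nabla w)^\sharp(\cdot,t)$ on these balls are controlled by averages with a larger ratio. If $\widetilde W$ is defined like $W$ with that ratio, we get
$$\|o(\cdot,y)\bar w(\cdot,y)\|_p\lesssim K^aL^{1-a}\int_y^\tau(y/t)^{\alpha a}\,\widetilde W(t)\,dt+C_\tau y^{\alpha a}\|w\|_Z.$$
Since $\alpha a>\beta$, Hardy's inequality yields $\mathcal I\lesssim K^aL^{1-a}\|\nabla w\|_Z+C_\tau\|w\|_Z$. The first coefficient is small in both cases.

**Step 4: The critical pair, in case (a).** Let $e(y)=\int_0^yW$. Hardy's inequality gives $\|y^{-\beta}e\|_{L^p(dy/y)}\lesssim\|\nabla w\|_Z$. The limit $w_0=\lim_{y\to0}\bar w(\cdot,y)$ exists in $L^p$, and
$$\|\bar w(\cdot,y)-w_0\|_p\lesssim e(y),\qquad\|D_zw_0\|_p\lesssim e(|z|)+|z|W(|z|).$$
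Thus $\|w_0\|_{W^{\alpha,r}}\lesssim\|\nabla w\|_Z+\|w\|_Z$. Replace $\bar w$ by $w_0$ in $\mathcal I$, using $o\le2L$ for the error, and apply (2.4). This gives $\mathcal I\lesssim K(\|\nabla w\|_Z+\|w\|_Z)$. ∎

## 3. The Stokes–Dirichlet problem on the half-space

In this section $(p,s)$ is any pair. We extend vector fields to $\mathbb R^n$ with even tangential components and odd normal component. Let $Q$ be the operator that $Q_0$ then induces on $\mathbb R^n_+$. It is symmetric, and bounded on $Z$ by Lemma 2.1.

If $v\in Z$ is solenoidal, then $Qv=0$. If $\nabla\mathfrak q\in Z$, then $Q\nabla\mathfrak q=\nabla\mathfrak q$. In both cases the difference of the two sides is harmonic after reflection. Consequently
$$\int v\cdot\nabla\mathfrak q=0\quad\text{for solenoidal }v\in Z'\text{ and }\nabla\mathfrak q\in Z.\tag{3.1}$$
It also follows that the Helmholtz problem
$$v+\nabla\mathfrak q=f,\qquad v-G\ \text{ solenoidal},\tag{3.2}$$
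has in $Z$ the unique solution $\nabla\mathfrak q=Qf-QG$.

**Proposition 3.1.** *Let $\lambda\in\overline{\Sigma_\mu}\setminus\{0\}$ and $f,G\in Z$. Suppose that $G$ has zero normal trace and that $g=\operatorname{div}G$ satisfies $\nabla g\in Z$. Then the problem*
$$\lambda v-\Delta v+\nabla\mathfrak q=f,\qquad\operatorname{div}v=g,\qquad v|_{y=0}=0$$
*has a unique solution $(v,\nabla\mathfrak q)=S(f,G)$ with $v,\nabla^2v,\nabla\mathfrak q\in Z$. It satisfies*
$$\|(v,\mathfrak q)\|_\lambda:=|\lambda|\|v\|_Z+|\lambda|^{1/2}\|\nabla v\|_Z+\|\nabla^2v\|_Z+\|\nabla\mathfrak q\|_Z\lesssim\|f\|_Z+|\lambda|\|QG\|_Z+\|\nabla g\|_Z.$$
*The operator $S$ is given by the same formula for all pairs.*

*Proof.* Let $R_D$ and $R_N$ be the Dirichlet and Neumann resolvents of $-\Delta$ at $\lambda$, obtained by reflection. By Lemma 2.1, $|\lambda|^{1-j/2}\nabla^jR_D$ is uniformly bounded on $Z$ for $j=0,1,2$.

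**Step 1: The reflected problem.** Put $\nabla\mathfrak q_0=Qf-\lambda QG+\nabla g$ and write $f-\nabla\mathfrak q_0=(F,F_n)$. The field $U=(R_NF,R_DF_n)$ satisfies $(\lambda-\Delta)\operatorname{div}U=(\lambda-\Delta)g$ in $\mathbb R^n$ after reflection. Hence $\operatorname{div}U=g$.

**Step 2: The pressure correction.** Take the Fourier transform in $x'$ and let $\omega=(\lambda+|\xi|^2)^{1/2}$. The tangential trace of $U$ is $\hat b=\omega^{-1}\int_0^\infty e^{-t\omega}\hat F(\xi,t)\,dt$. Define
$$\hat{\mathfrak q}_1=a\,e^{-y|\xi|},\qquad a=(\omega+|\xi|)\frac{i\xi\cdot\hat b}{|\xi|},\qquad\mathfrak q=\mathfrak q_0+\mathfrak q_1,\qquad v=R_D(f-\nabla\mathfrak q).$$
The map $F\mapsto\nabla\mathfrak q_1$ has the symbol
$$m=(i\xi,-|\xi|)\otimes\frac{i\xi}{|\xi|}\Big(1+\frac{|\xi|}\omega\Big)e^{-y|\xi|-t\omega}.$$
Since $\operatorname{Re}\omega\simeq|\omega|\gtrsim|\xi|$, we have $|\partial_\xi^\gamma m|\lesssim|\xi|^{1-|\gamma|}e^{-c(y+t)|\xi|}$. A dyadic decomposition in $\xi$ bounds the kernel by
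$$\sum_j2^{jn}e^{-c2^j(y+t)}(1+2^j|x'-z'|)^{-n-1}\lesssim(|x'-z'|+y+t)^{-n}.$$
Lemma 2.1 gives $\|\nabla\mathfrak q_1\|_Z\lesssim\|F\|_Z$, and the estimate follows.

It remains to show that $\operatorname{div}(v-U)=0$. The field $v-U$ depends only on $F$, so we may assume that $F\in L^2$ has compact support. Then
$$\widehat{v-U}=-\lambda^{-1}a\,(i\xi,-|\xi|)\big(e^{-y|\xi|}-e^{-y\omega}\big)-(\hat b,0)\,e^{-y\omega}.$$
Its divergence is $\big(\frac{|\xi|a}{\omega+|\xi|}-i\xi\cdot\hat b\big)e^{-y\omega}=0$.

**Step 3: Uniqueness.** A solution with zero data satisfies $v=-R_D\nabla\mathfrak q$. For $\phi\in C_c^\infty$, let $(w,\nabla\varpi)=S(\phi,0)$, which lies in $Z'$. By (3.1) and the symmetry of $R_D$,
$$\int v\cdot\phi=\int v\cdot(\phi-\nabla\varpi)=-\int\nabla\mathfrak q\cdot w=0.\qquad∎$$

## 4. The Stokes–Dirichlet problem in bounded rough domains

From now on, only finitely many pairs and values of $\delta$ occur in each argument. We assume that Lemma 2.3 is available for them. This holds for small $\varepsilon$, and it holds in case (b) whenever the pairs for which (2.3) is needed are subcritical.

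We treat (DS$_\lambda$) together with its limit as $\lambda\to\infty$:
$$u+\nabla\mathfrak p=f,\qquad u\ \text{ solenoidal}.\tag{DS$_\infty$}$$
A *$Z$-solution* has $\int_\Omega\mathfrak p=0$ and $u,\mathfrak p,\nabla\mathfrak p\in Z(\Omega)$. For finite $\lambda$ we also require $\nabla u,\nabla^2u\in Z(\Omega)$.

**Theorem 4.1.** *Let $f\in Z(\Omega)$.*

1. *For every pair, (DS$_\infty$) has a unique $Z$-solution. Its velocity $u=Pf$ satisfies $\|Pf\|_Z\lesssim\|f\|_Z$.*
2. *For admissible pairs and $\lambda\in\overline{\Sigma_\mu}$, (DS$_\lambda$) has a unique $Z$-solution. Writing $u=R(\lambda)f$, one has, uniformly in $\lambda$,*
$$[u,\mathfrak p]:=(1+|\lambda|)\|u\|_Z+\|\nabla u\|_Z+\|\nabla^2u\|_Z+\|\mathfrak p\|_Z+\|\nabla\mathfrak p\|_Z\lesssim\|f\|_Z.$$

*Proof.* **Step 1: Localisation.** Take a finite partition of unity $(\eta_j)$ subordinate to the neighbourhoods of Lemma 2.3. For the interior piece, let $h=0$ and let $H$ be a half-space containing $\overline\Omega$. Fix $\eta=\eta_j$ and a $Z$-solution, and put
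$$v=(\eta u)\circ\Phi,\quad\mathfrak q=(\eta\mathfrak p)\circ\Phi,\quad J=\det\nabla\Phi,\quad M=J(\nabla\Phi)^{-1},\quad G=Mv.$$
Piola's identity gives $\operatorname{div}G=J(\nabla\eta\cdot u)\circ\Phi$. By the chain rule,
$$\lambda v-\Delta v+\nabla\mathfrak q=F+N(v,\mathfrak q),\qquad\operatorname{div}v=\operatorname{div}\big(G+(I-M)v\big),\qquad v|_{\partial H}=0,\tag{4.1}$$
where $F=\big(\eta f-2\nabla\eta\cdot\nabla u-(\Delta\eta)u+\mathfrak p\nabla\eta\big)\circ\Phi$ and $N$ is linear.

Since $\sum_i\partial_iM_{ij}=0$, the expression $\operatorname{div}((I-M)v)$ contains no derivative of $M$. Therefore $|(I-M)v|\lesssim\delta|v|$ and
$$|N(v,\mathfrak q)|+|\nabla\operatorname{div}((I-M)v)|\lesssim\delta\big(|\nabla^2v|+|\nabla\mathfrak q|\big)+|\nabla^2h||\nabla v|.$$
By (2.3) and Proposition 3.1, the map $\mathcal T(v,\mathfrak q)=S\big(N(v,\mathfrak q),(I-M)v\big)$ has norm at most $C_0\delta+C|\lambda|^{-1/2}$ for $\|\cdot\|_\lambda$. The constant $C_0$ depends only on $n,p,s,\mu$. Fix $\delta$ small and then $\Lambda$ large, so that this norm is at most $1/2$ for $|\lambda|\ge\Lambda$. Then
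$$(v,\nabla\mathfrak q)=\sum_{k\ge0}\mathcal T^kS(F,G).\tag{4.2}$$

For (DS$_\infty$) the same formula holds, with $S$ the solution operator of (3.2) and $F=(\eta f+\mathfrak p\nabla\eta)\circ\Phi$. In that case $|N|\lesssim\delta|\nabla\mathfrak q|$, so (2.3) is not needed.

Put $\mathcal C_ju=QG$. This is $\nabla\Delta^{-1}$ of the even extension of $\operatorname{div}G$, a compactly supported function of mean zero. So, for solenoidal $u\in Z$,
$$\|\mathcal C_ju\|_Z+\|\nabla\mathcal C_ju\|_Z\lesssim\|u\|_Z,\qquad|\mathcal C_ju(x)|\lesssim|x|^{-n}\|u\|_Z\ \text{ for large }|x|.\tag{4.3}$$
For every pair, the $Z$-norm of $|x|^{-n}$ on $\{|x|>R\}$ tends to $0$ as $R\to\infty$. By Lemma 2.2, $\mathcal C_j$ is compact on the solenoidal fields of $Z$.

Summing (4.2) over $j$ and using (2.3), we obtain
$$[u,\mathfrak p]\lesssim\|f\|_Z+\|u\|_Z+\|\nabla u\|_Z+\|\mathfrak p\|_Z+\sum_j\|\mathcal C_j(\lambda u)\|_Z.\tag{4.4}$$
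For $|\lambda|<\Lambda$, this follows by replacing $(\lambda,f)$ with $(\Lambda,f+(\Lambda-\lambda)u)$. For (DS$_\infty$) we obtain
$$\|u\|_Z+\|\nabla\mathfrak p\|_Z\lesssim\|f\|_Z+\|\mathfrak p\|_Z+\sum_j\|\mathcal C_ju\|_Z.\tag{4.5}$$

**Step 2: Changing the pair.** Let $f\in L^2$ have compact support in $\Omega$, so that $f$ lies in every $Z$. Consider a $Z^s_p$-solution and a second pair with
$$\tilde\beta<1-(n-1)(1/p-1/\tilde p)_+ .\tag{4.6}$$
For finite $\lambda$, take this pair admissible and use (4.2) at the parameter $\Lambda$ as above. By Lemma 2.2, (2.1), (2.3) and (4.3), the data of $S(F,G)$ also lie in $Z^{\tilde s}_{\tilde p}$. So the series (4.2) converges for both pairs, and the solution is a $Z^{\tilde s}_{\tilde p}$-solution.

Condition (4.6) holds if $\tilde p\le p$. It also holds if $\tilde\beta\le1/2$ and $1/\tilde p\ge1/p-1/(2n)$. For finite $\tilde p$, every pair with small $\tilde\beta$ is subcritical. Hence finitely many steps lead from the given pair to a subcritical pair $(2,s_2)$ with $s_2<0$, and back. For (DS$_\infty$), they lead to $(2,0)$ and back. These chains are chosen before $\delta$.

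**Step 3: Uniqueness and existence.** By Step 2 and Lemma 2.2, a $Z$-solution with $f=0$ lies in $H^1_0\times L^2$, or in $L^2\times H^1$ for (DS$_\infty$). The energy identity shows that it vanishes.

Now let $f$ be as in Step 2. For (DS$_\infty$), apply Step 2 to the orthogonal decomposition in $L^2=Z^0_2$.

For finite $\lambda$, let $(u,\mathfrak p)\in H^1_0\times L^2$ be the energy solution. Its data $(F,G)$ at the parameter $\Lambda$ are of the type required in Proposition 3.1 for $Z^{s_2}_2$. So (4.2) defines a solution $(\tilde v,\tilde{\mathfrak q})$ of (4.1) in that space, and $\tilde v\in H^1_0$ by Lemma 2.2.

The field $e=\eta u-\tilde v\circ\Phi^{-1}\in H^1_0(\Phi(H))$ is solenoidal, lies in $Z^{-s_2}_2$ by Hardy's inequality, and satisfies
$$\Lambda e-\Delta e=\nabla(\tilde{\mathfrak q}\circ\Phi^{-1})-\nabla(\eta\mathfrak p).$$
Test this equation with the complex conjugate of $e$. The first gradient contributes nothing, by (3.1) applied to $M(e\circ\Phi)$. The second contributes nothing because $\eta\mathfrak p\in L^2$. Thus $e=0$, and $(u,\mathfrak p)$ is a $Z^{s_2}_2$-solution. By Step 2 it is a $Z$-solution.

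**Step 4: The uniform estimate.** Suppose that the estimate in (2) fails. Then there are $\lambda_k$ and $Z$-solutions with $[u_k,\mathfrak p_k]=1$ and $f_k\to0$ in $Z$. By Lemma 2.2, we may assume that $u_k,\nabla u_k,\mathfrak p_k$ converge in $Z$. We may also assume that $\lambda_ku_k$ converges weakly in $L^m$, and that $\lambda_k$ converges or $|\lambda_k|\to\infty$.

In the first case, the limit of $(u_k,\mathfrak p_k)$ is a $Z$-solution with zero datum. In the second case $u_k\to0$, and the limit of $(\lambda_ku_k,\mathfrak p_k)$ is a $Z$-solution of (DS$_\infty$) with zero datum. By Step 3, all limits vanish. Since $\mathcal C_j$ is compact, the right side of (4.4) tends to $0$, a contradiction.

The same argument with (4.5) proves the estimate in (1). For general $f\in Z$, solve with $1_{\{d>1/k\}}f$ and pass to a weak limit. ∎

## 5. The results on Besov and Sobolev spaces

In the three lemmas below, $\mathcal O$ is $\Omega$ or $\mathbb R^n_+$, the pair is arbitrary, and $X^s$ is $B^s_{p,p}$ or $H^{s,p}$. Put $\mathcal O_k=\{2^{-k-1}<d<2^{-k+1}\}$ and
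$$n_k(w)=\|w\|_{L^p(\mathcal O_k)}+2^{-k}\|\nabla w\|_{L^p(\mathcal O_k)},\qquad\|w\|_{V^s_p}=\big\|(2^{ks}n_k(w))_k\big\|_{\ell^p}.$$

**Lemma 5.1.** *One has $\|1_{\mathcal O}w\|_{X^s(\mathbb R^n)}\lesssim\|w\|_{V^s_p}$.*

*Proof.* Take a partition of unity $(\psi_k)$ subordinate to $(\mathcal O_k)$, with $|\nabla\psi_k|\lesssim2^k$. For the Littlewood–Paley blocks,
$$\|\Delta_j(\psi_kw)\|_p\lesssim\min\big(2^{k-j},2^{(j-k)/p'}\big)\,n_k(w).$$
The first bound uses the gradient. The second is Schur's test, since the kernel of $\Delta_j$ has mass $O(2^{j-k})$ on $\mathcal O_k$. As $-1/p'<s<1$, Young's inequality for sequences gives the Besov estimate.

For $H^{s,p}$ with $s<0$, the claim is dual to Hardy's inequality (F2). For $s=0$ and $s=1$, the map $(w_k)\mapsto\sum\psi_kw_k$ is bounded from the norm $\|(2^{ks}n_k(w_k))_k\|_{\ell^p}$ into $H^{s,p}$, by bounded overlap. Complex interpolation gives $0<s<1$. ∎

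For $\lambda\in\overline{\Sigma_\mu}$, let $\mathcal L=\Delta(\lambda-\Delta)$.

**Lemma 5.2.** *If $\mathcal Lw=0$ in $\mathcal O$, then $\|w\|_{Z^s_p}\simeq\|w\|_{V^s_p}\simeq\|w\|_{X^s(\mathcal O)}$, uniformly in $\lambda$.*

*Proof.* The symbol of $\mathcal L$ has modulus $\simeq|\xi|^2(|\lambda|+|\xi|^2)$. For a cut-off $\chi$, the commutator $[\mathcal L,\chi]$ is $\lambda$ times a first-order operator plus a third-order operator. So, for nested cut-offs and every $t\in\mathbb R$, we have $\|\chi w\|_{H^{t+1}}\lesssim\|\tilde\chi w\|_{H^t}$, uniformly in $\lambda$.

Iterate this from a very negative $t$ and rescale. For each Whitney cube $Q$ of side $\ell$, we find a test function $\phi_Q$ supported in a slightly larger cube, with $|\phi_Q|+\ell|\nabla\phi_Q|\le\ell^{-n}$ and
$$m_Q:=\sup_Q\big(|w|+\ell|\nabla w|\big)\lesssim\langle w,\phi_Q\rangle.$$
Let $\mathcal N=\|(\ell^{n/p-s}m_Q)_Q\|_{\ell^p}$. Clearly $\|w\|_Z+\|w\|_V\lesssim\mathcal N\lesssim\|w\|_Z$. Lemma 5.1 gives $\|w\|_X\lesssim\|w\|_V$.

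For a finite sequence $c_Q\ge0$, the function $\sum c_Q\ell^{n/p-s}\phi_Q$ has $V^{-s}_{p'}$-norm $\lesssim\|c\|_{\ell^{p'}}$. Pair it with $w$ and apply Lemma 5.1 to the pair $(p',-s)$. This gives $\mathcal N\lesssim\|w\|_X$. ∎

**Lemma 5.3.** *Let $T$ be bounded on $Z$, and suppose that $\mathcal LTf=0$ and $T\mathcal Lf=0$ for all $f\in C_c^\infty(\mathcal O)$. Then $\|Tf\|_{X^s}\lesssim\|T\|\,\|f\|_{X^s}$ for such $f$, uniformly in $\lambda$.*

*Proof.* Let $\|\phi\|_{Z'}\le1$. The distribution $f\mapsto\int Tf\cdot\phi$ is a function $T^t\phi$ with $Z'$-norm $\lesssim\|T\|$, and $\mathcal LT^t\phi=0$. By Lemma 5.2 for $(p',-s)$ and (F1),
$$\Big|\int Tf\cdot\phi\Big|\lesssim\|T\|\,\|f\|_{X^s}.$$
So $\|Tf\|_Z\lesssim\|T\|\,\|f\|_{X^s}$. Now apply Lemma 5.2 to $Tf$. ∎

*Proof of Theorem 1.1.* The last assertion for the critical pair is proved in Section 6.

**Step 1: The estimate for smooth data.** Let $X^s$ be $B^s_{p,p}$ or $H^{s,p}$. Regard $P_0$ and $R_0(\lambda)=(\lambda-\Delta)^{-1}P_0$ as operators on $\Omega$, by zero extension and restriction. Put
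$$K(\lambda)=R(\lambda)-R_0(\lambda).$$
By Lemma 2.1, (F1) and (F3), the operators $P_0$, $\lambda R_0$ and $\nabla^2R_0$ are uniformly bounded on $Z$ and on $X^s$. Hence $P-P_0$, $\lambda K$ and $\nabla^2K$ are uniformly bounded on $Z$, by Theorem 4.1. (For $\lambda=0$, only $\nabla^2K$ is used.)

We check the hypotheses of Lemma 5.3. The field $Kf$ solves the homogeneous Stokes equations in $\Omega$ with a harmonic pressure, so $\mathcal LKf=0$. The field $(P-P_0)f$ is harmonic. For $\phi\in C_c^\infty(\Omega)^n$, the field $\psi=\Delta\phi-\nabla\operatorname{div}\phi$ is solenoidal and compactly supported, and
$$\mathcal L\phi=(\lambda-\Delta)\psi+\nabla(\lambda-\Delta)\operatorname{div}\phi.$$
Thus $R\mathcal L\phi=\psi=R_0\mathcal L\phi$ and $P\mathcal L\phi=P_0\mathcal L\phi$.

Lemma 5.3 now gives, for $f\in C_c^\infty(\Omega)^n$,
$$\|Pf\|_{X^s}\lesssim\|f\|_{X^s},\qquad|\lambda|\|u\|_{X^s}+\|\nabla^2u\|_{X^s}\lesssim\|f\|_{X^s}.$$
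The first bound holds for every pair, the second for admissible pairs. The equation controls $\nabla\mathfrak p$. Since $u$ has zero trace, $\nabla u$ has mean zero and $\int u=-\int x_1\partial_1u$. So (F2) gives the full estimate.

**Step 2: General data.** Approximate $f$ as in (F1). By compactness and the Fatou property, the solutions subconverge to a solution that satisfies the estimate.

If $f=0$, then $u,\mathfrak p$ and their derivatives solve $\mathcal Lw=0$. By Lemma 5.2, the solution is a $Z^{s'}_p$-solution for $s'$ slightly below $s$. It vanishes by Theorem 4.1.

The same two arguments apply to (DS$_\infty$). They show that $P$ projects $X^s(\Omega)^n$ boundedly onto $X^s_\sigma$, with the gradients as kernel.

Real interpolation between two nearby subcritical values of $s$ gives $B^s_{p,q}$ for all $q$. The continuous interpolation method gives the closure of the smooth functions in $B^s_{p,\infty}$. For $P$, the same interpolation works for every pair. ∎

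We also recover the half-space resolvent estimate.

**Corollary 5.4.** *For every pair, Proposition 3.1 holds with $\dot B^s_{p,q}(\mathbb R^n_+)$ or $\dot H^{s,p}(\mathbb R^n_+)$ in place of $Z$.*

*Proof.* All operators in the formula for $S$ are reflected Mikhlin multipliers, except $F\mapsto\nabla\mathfrak q_1$. This one has harmonic values and vanishes on $(\lambda-\Delta)C_c^\infty$. It is therefore bounded, by Lemma 5.3 and real interpolation. The identity $\operatorname{div}(v-U)=0$ extends by approximating $F$ as in (F1). The duality argument for uniqueness is unchanged. ∎

## 6. Functional calculus and fractional powers

*Proof of Theorem 1.2.* Assume first that $p<\infty$ or $r=\infty$. Choose a subcritical pair $(p,s_0)$ with $s_0$ below $s$ and $t$, and below $t-2$ if $t>1+1/p$. Apply Theorem 1.1 with $\mu=\pi-\theta/2$. It shows that $A$ is invertible on $X^{s_0}_\sigma$ and sectorial of angle at most $\theta/2$, with domain $X^{s_0+2}_\sigma$.

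**Step 1: Interpolation.** For $\tau=s_0+2\vartheta<1+1/p$ with $\tau\ne1/p$, we claim that
$$(X^{s_0}_\sigma,X^{s_0+2}_\sigma)_{\vartheta,q}=B^\tau_{p,q,\sigma},\qquad[H^{s_0,p}_\sigma,H^{s_0+2,p}_\sigma]_\vartheta=H^{\tau,p}_\sigma.\tag{6.1}$$
For the inclusion "$\subset$", forget the constraints and interpolate. If $\tau>1/p$, the trace vanishes because $X^{s_0+2}_\sigma$ is dense for a slightly weaker norm.

For "$\supset$", consider the fields on $\mathbb R^n$ supported in $\overline\Omega$. By (F4), $I-\mathcal B\operatorname{div}$ projects them onto the divergence-free ones at every level of smoothness. The latter therefore form an interpolation scale. By (F1), this scale coincides with $X_\sigma$ at the levels $s_0$ and $\tau$. At the level $s_0+2$ it is contained in $X^{s_0+2}_\sigma$. This proves (6.1).

**Step 2: Besov spaces.** Assertion (1), and assertion (2) for $t<1+1/p$, follow from (6.1) and (F5). For $t>1+1/p$, compose with the isomorphism $A:X^t_\sigma\to X^{t-2}_\sigma$ given by Theorem 1.1.

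For $p=\infty>r$, the projection $P$ identifies $B^s_{\infty,\infty,\sigma}$ with the dual of $B^{-s}_{1,1,\sigma}$. Assertion (1) passes to the adjoint, and then to all $q$ by real interpolation.

**Step 3: Comparison with the whole space.** Let $2\le p<\infty$. Let $\varphi$ be holomorphic on $\Sigma_\theta$ with $|\varphi|\le1$ and power decay at $0$ and $\infty$. With $\Gamma=\partial\Sigma_\mu$ suitably oriented,
$$T:=\varphi(A)P-\varphi(-\Delta)P_0=\frac1{2\pi i}\int_\Gamma\varphi(-\lambda)\,\lambda K(\lambda)\,\frac{d\lambda}\lambda.$$
We show that $T$ is bounded on $H^{s_0,p}$. The equations give
$$\lambda K(\lambda)=(P-P_0)+E(\lambda),\qquad E(\lambda)=P\Delta R(\lambda)-\Delta R_0(\lambda).$$
Let $(p,\tau)$ be subcritical, $\gamma>0$ small and $\rho=|\lambda|^{1/2}$. Write $\|\cdot\|_\tau$ for the norm of $B^\tau_{p,p}(\Omega)$. Theorem 1.1, the interpolation inequality, the boundedness of $P$ and (F3) yield
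$$\|\lambda Kf\|_{\tau+\gamma}\lesssim\rho^\gamma\|f\|_\tau,\qquad\|Ef\|_{\tau-\gamma}\lesssim\rho^{-\gamma}\|f\|_\tau.$$
The fields $\lambda Kf$, $Ef$ and $(P-P_0)f$ all solve $\mathcal Lw=0$. For $\|f\|_\tau\le1$, Lemma 5.2 therefore gives
$$2^{k\tau}n_k(\lambda Kf)\lesssim(2^{-k}\rho)^\gamma,\qquad2^{k\tau}n_k(Ef)\lesssim(2^{-k}\rho)^{-\gamma},\qquad2^{k\tau}n_k((P-P_0)f)\lesssim1.$$

Split $\Gamma$ at $\rho=2^k$. Use the first bound on the inner part, and the other two on the outer part. The scalar integral of $\varphi(-\lambda)/\lambda$ over the outer part is at most $2\pi$ in modulus, since Cauchy's theorem turns it into an integral over an arc. Hence
$$\sup_k2^{k\tau}n_k(Tf)\lesssim\|f\|_\tau.$$
Real interpolation between two values of $\tau$ on either side of $s_0$ replaces this supremum by an $\ell^p$-norm [BL, Theorem 5.6.1]. So $T$ maps $B^{s_0}_{p,p}$ into $V^{s_0}_p$. By Lemma 5.1, and since $p\ge2$,
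$$H^{s_0,p}\subset B^{s_0}_{p,p}\xrightarrow{\ T\ }V^{s_0}_p\subset H^{s_0,p}.$$
As $\varphi(-\Delta)P_0$ is a Mikhlin multiplier, $A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus on $H^{s_0,p}_\sigma$.

**Step 4: Bessel potential spaces.** For $p\ge2$, (F5) and (6.1) give $D(A^\vartheta)=H^{s_0+2\vartheta,p}_\sigma$ in the range of (6.1). Thus $A$ on $H^{s,p}_\sigma$ is similar to $A$ on $H^{s_0,p}_\sigma$. Both assertions follow, with $t>1+1/p$ treated as in Step 2.

Now let $p<2$. The operator $\varphi(A)P$ is symmetric, because $R(\lambda)$ is. Assertion (1) for $(p',-s_0)$ therefore gives the calculus on $H^{s_0,p}_\sigma$, and we conclude in the same way.

**Step 5: $C^1$ domains.** All auxiliary pairs above for which (2.3) was needed are subcritical. So for $\varepsilon\le1$, Lemma 2.3(b) gives assertion (1) for every pair and every $\theta$. It also gives Theorem 1.1 for all subcritical pairs and all $\mu$.

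There is only one critical pair. Apply Theorem 1.1 to it with $\mu=\pi/2$, which fixes $\varepsilon=\varepsilon(n,\alpha,r)$. This identifies $D(A)=X^{s+2}_\sigma$ for that pair, and completes assertion (2).

For any $\mu<\pi$ and $\lambda\in\overline{\Sigma_\mu}$, sectoriality gives $(1+|\lambda|)\|u\|_{X^s}\lesssim\|f\|_{X^s}$ for $u=(\lambda+A)^{-1}Pf$. The estimate for $\lambda=0$, with datum $f-\lambda u$, then bounds $\|u\|_{X^{s+2}}+\|\mathfrak p\|_{X^{s+1}}$. This completes the proofs of both theorems. ∎
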